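\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\title{Isotopes of Composition Algebras, Improper Isometries and Triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prp}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rk}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bO}{\mathbf{O}}
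\newcommand{\SO}{\mathbf{SO}}
\newcommand{\RT}{\mathbf{RT}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bAut}{\mathbf{Aut}}
\newcommand{\Isom}{\mathbf{Isom}}
\newcommand{\Disc}{\mathbf{Disc}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}

\begin{document}

\begin{abstract}
Alsaody and Gille proved that octonion algebras over a commutative ring are isotopic if and only if their norms are similar. We find the exact form of this theorem for all composition algebras of rank $8$, unital or not. The norm determines the isotopy class if and only if it has an improper isometry. Otherwise, over a connected ring, the isotopy classes with that norm form two copies of a vector space over $\F_4$. Their number, if finite, is thus $1$ or $2\cdot 4^m$, and all these values occur.

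In the unital case we also count the isomorphism classes with a given norm, for every octonion algebra over a (Laurent) polynomial ring over a field of characteristic not $2$. Over $\Q[x,y]$ there can be infinitely many.
\end{abstract}

\maketitle

\section{Introduction}
The purpose of this paper is to decide, over an arbitrary commutative ring, to what extent the norm of a composition algebra of rank $8$ determines its isotopy class. No unity is assumed. We first recall what is known and explain where the answer comes from.

Over a field, an octonion algebra is determined by its norm. Gille \cite{G} showed that this fails over rings. Alsaody and Gille \cite[Thm.\ 6.6, Cor.\ 6.7 and 6.9]{AG}, extending a result of Knus, Parimala and Sridharan \cite{KPS}, found the correct statement: the octonion algebras whose norm is isometric, or merely similar, to that of $C$ are the isotopes $C^{a,b}$, with product $(xa)(by)$ for elements $a,b$ of norm one. Hildebrandsson \cite{Hi} carried this over to schemes. These results concern unital algebras, and so leave out, for instance, the Okubo algebras. Over a field this is harmless, since Kaplansky \cite{Ka} showed how to pass to a unital isotope; see \cite{BT} for the theory in that setting. His construction needs an element of invertible norm, and over a ring there may be none.

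We show that the theorem of Alsaody and Gille holds for a composition algebra $A$ \emph{precisely when its norm has an improper isometry}, or equivalently when $A$ is isotopic to its opposite. For an octonion algebra, the standard involution is such an isometry, but the condition also holds for some algebras that have no unital isotope. When it fails, we still obtain all composition algebras with the given norm. Over a connected ring, their isotopy classes form two copies of an $\F_4$--vector space built from line bundles of order at most two. Consequently the number of classes, if finite, belongs to the sequence
\[1,\ 2,\ 8,\ 32,\ 128,\ \ldots,\]
and we prove that each of these numbers occurs.

The field $\F_4$ comes from triality. A composition algebra defines a torsor under $\mathbf{Spin}_8$, which can be twisted by torsors under the centre. Triality acts on the centre as a primitive cube root of unity, and therefore has exactly one fixed point among these twists. All twists having the given norm coincide as soon as this point is also fixed by a transposition. The argument uses the description of triality over rings in \cite[\S 3]{AG}, but not the main theorem of that paper, of which it gives a new proof.

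For octonion algebras there remains the question of which isotopes are isomorphic. Asok, Hoyois and Wendt \cite{AHW} studied it for generically split algebras in low dimension. Over (Laurent) polynomial rings, the isotopes are known to be trivial for algebras extended from the base field and, for Laurent polynomials in characteristic zero, when the norm is a Pfister form \cite[\S 7]{AG}, \cite[\S 7]{KPS}. We settle the question for all octonion algebras over these rings, in characteristic not $2$. The answer depends on the arithmetic of the base field: the norm always determines the algebra over $\RR[x,y]$, whereas over $\Q[x,y]$ infinitely many algebras may share one norm. We do not treat this last problem in characteristic $2$.

The plan is as follows. Section \ref{sec_background} fixes the terminology, and Section \ref{sec_triality} puts triality in the form we need. The main result is Theorem \ref{thm_main} in Section \ref{sec_twist}. In Section \ref{sec_okubo} we realize all the numbers above (Theorem \ref{thm_sharp}). Section \ref{sec_laurent} deals with (Laurent) polynomial rings (Theorem \ref{thm_laurent}).

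Throughout, $R$ is a unital commutative ring, and ``locally'' refers to the fppf topology.

\section{Background}\label{sec_background}
\subsection{Composition algebras and isotopy}
A \emph{quadratic space} is a finitely generated projective $R$--module with a quadratic form $q$ whose polar form $b_q$ is regular. If the rank is even, an element of $\bO(q)(R)$ is \emph{improper} when its Dickson invariant equals $1$ on all of $\Spec(R)$. The reflection in a vector of invertible norm is an example.

In this paper, a \emph{composition algebra} is a quadratic space $(A,q_A)$ of constant rank $8$ with a bilinear product satisfying $q_A(x*y)=q_A(x)q_A(y)$. It is \emph{symmetric} if $b_{q_A}(x*y,z)=b_{q_A}(x,y*z)$ for all $x,y,z$, and it is an \emph{octonion algebra} if it has a unity. The standard involution $\kappa\colon x\mapsto\overline x$ of an octonion algebra is the negative of a reflection, hence improper. We write $L_x$ and $R_x$ for left and right multiplication by $x$. If $q_A(x)$ is a unit, these maps are bijective by regularity.

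An \emph{isotopy} $A\to B$ is a triple of linear bijections such that
\[f_1(x*y)=f_2(x)*f_3(y)\qquad(x,y\in A).\]
We call it \emph{orthogonal} if the $f_i$ are isometries. Isotopic algebras have similar norms, as Kaplansky's construction shows.

\begin{Lma}\label{lem_simil}
If $(f_1,f_2,f_3)\colon A\to B$ is an isotopy of composition algebras, then $q_B\circ f_i=\lambda_iq_A$ for units $\lambda_i$ with $\lambda_1=\lambda_2\lambda_3$.
\end{Lma}

\begin{proof}
The $\lambda_i$ are unique if they exist, so we may work locally and pick $u\in A$ of norm $1$. Put $v=f_2(u)$ and $w=f_3(u)$. Then $L_vf_3=f_1L_u$ and $R_wf_2=f_1R_u$. Thus $L_v$ and $R_w$ are bijective, and $\lambda=q_B(v)q_B(w)$ is a unit. The products $R_u^{-1}(x)*L_u^{-1}(y)$ on $A$ and $R_w^{-1}(x)*L_v^{-1}(y)$ on $B$ define octonion algebras with norms $q_A$ and $\lambda^{-1}q_B$, and $f_1$ is an isomorphism between them. As the norm of an octonion algebra is determined by its product, $f_1$ is a similitude. Hence so are $f_2$ and $f_3$, and the relation between the multipliers is clear.
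\end{proof}

\subsection{Discriminant modules}
Let $D=\Disc(R)\simeq H^1_\fppf(R,\bmu_2)$ be the group of classes of invertible modules $\calL$ with a trivialization of $\calL\otimes\calL$. It is killed by $2$, and we write it additively. For $d\in D$, we denote by $dq$ the tensor product of $d$ with a quadratic space $q$. The kernel of $D\to\Pic(R)$ is $D_0=R^*/R^{*2}$, so the forms similar to $q$ are the $dq$ with $d\in D_0$.

For a subgroup $J\subseteq D$ we set
\[H(J)=\{(d_1,d_2,d_3)\in J^3\mid d_1+d_2+d_3=0\},\qquad H=H(D).\]
The group $S_3$, generated by $\rho=(123)$ and $\tau=(23)$, permutes the coordinates. Since $1+\rho+\rho^2=0$ on $H$, the operator $\rho$ makes $H$ a vector space over $\F_4$, and each $H(J)$ is a subspace.

\section{Triality}\label{sec_triality}
\subsection{Compositions of quadratic forms}
Let $(M_i,q_i)$, $i=1,2,3$, be quadratic spaces of rank $8$. A trilinear form $\Delta$ on $M_1\times M_2\times M_3$ is equivalent to a bilinear map $*\colon M_2\times M_3\to M_1$, through $\Delta(x_1,x_2,x_3)=b_{q_1}(x_1,x_2*x_3)$. We say that $\calM=(M_1,M_2,M_3,\Delta)$ is a \emph{composition} if $q_1(x_2*x_3)=q_2(x_2)q_3(x_3)$; compare \cite{KPS}, \cite[\S 5.3]{AG} and \cite{BT}. Isomorphisms are triples of isometries preserving $\Delta$. Let $\Comp(R)$ be the set of isomorphism classes. For $\xi\in\Comp(R)$, let $q_i(\xi)$ be the isometry class of the $i$th form.

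The split octonion algebra $(C_0,q_0)$ gives the composition $\calM_0=(C_0,C_0,C_0,\Delta_0)$, with $\Delta_0(x_1,x_2,x_3)=b_{q_0}(x_1,\overline{x_2}\,\overline{x_3})$. We have
\begin{equation}\label{eq_sym}
\Delta_0(x_1,x_2,x_3)=\Delta_0(x_2,x_3,x_1)=\Delta_0(\overline{x_1},\overline{x_3},\overline{x_2}).
\end{equation}
We shall use the following form of the principle of triality \cite[Lemmas 3.3 and 3.7, Thm.\ 3.9, Cor.\ 3.14]{AG}.

\begin{Thm}\label{thm_AG}
The group scheme $\bAut(\calM_0)$ is the group $\RT(C_0)\subset\SO(q_0)^3$ of related triples. It is semisimple and simply connected of type $\mathrm D_4$. The first projection $\RT(C_0)\to\SO(q_0)$ is a central isogeny with kernel $\{(1,\eta,\eta)\mid\eta\in\bmu_2\}$.
\end{Thm}

Every composition $\calM$ is locally isomorphic to $\calM_0$. Indeed, locally there are $u\in M_2$ and $v\in M_3$ of norm $1$. If we identify $M_2$ and $M_3$ with $M_1$ by $x\mapsto x*v$ and $y\mapsto u*y$, then $M_1$ becomes an octonion algebra with unity $u*v$. This algebra is locally split \cite[Cor.\ 4.11]{LPR}, and it remains to apply $(\Id,\kappa,\kappa)$.

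For $\pi\in S_3$, let $\pi\calM$ be obtained by moving $M_i$, and the $i$th variable of $\Delta$, to position $\pi(i)$. By \eqref{eq_sym} and the previous paragraph, this is again a composition. We can also twist $\calM$ by a torsor under the central subgroup $Z=\ker(\bmu_2^3\xrightarrow{\mathrm{mult}}\bmu_2)$ of $\bAut(\calM)$, as in \cite[\S 5.3]{AG}. Since $H^1_\fppf(R,Z)=H$, this gives an action $(h,\xi)\mapsto h\cdot\xi$, where $h=(d_1,d_2,d_3)$ tensors the $i$th space with $d_i$. Together these operations define an action of
\[W=H\rtimes S_3\]
on $\Comp(R)$. The next statement is triality with discriminant modules, an idea due to \cite{KPS}.

\begin{Prp}\label{prop_lift}
Let $R$ be connected and let $\xi,\xi'\in\Comp(R)$.
\begin{enumerate}
\item If $q_1(\xi)=q_1(\xi')$, then $\xi'=(0,d,d)\cdot\tau^e\xi$ for some $d\in D$ and $e\in\{0,1\}$.
\item If $q_1(\xi)$ has an improper isometry, then $\tau\xi\in H\cdot\xi$.
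\item If $\tau\xi=\xi$, then $q_1(\xi)$ has an improper isometry.
\end{enumerate}
\end{Prp}

\begin{proof}
Let $\calM$ and $\calN$ represent $\xi$ and $\xi'$, and put $\bE_e=\Isom(\calM,\tau^e\calN)$. Since $\tau$ fixes the first space, taking first components defines a morphism
\[p\colon\bE_0\sqcup\bE_1\to\Isom\bigl((M_1,q_{M_1}),(N_1,q_{N_1})\bigr).\]
Locally we may take $\calM=\calN=\calM_0$. Then $\bE_0=\RT(C_0)$, and $\bE_1=(\kappa,\kappa,\kappa)\RT(C_0)$ by \eqref{eq_sym}, while the target of $p$ is $\SO(q_0)\sqcup\kappa\SO(q_0)$. By Theorem \ref{thm_AG}, $p$ is therefore a torsor under $\bmu_2=\{(1,\eta,\eta)\}$, and the images of $\bE_0$ and $\bE_1$ are complementary open subschemes. When $\calM=\calN$, the image of $\bE_1$ is the scheme of improper isometries. This gives (3).

Let $f\colon M_1\to N_1$ be an isometry. As $R$ is connected, the $\bmu_2$--torsor $p^{-1}(f)$ lies in a single $\bE_e$. Evaluation identifies the twist of $\calM$ by this torsor with $\tau^e\calN$. If $d$ is the class of the torsor, we get $(0,d,d)\cdot\xi=\tau^e\xi'$. This proves (1), and the case where $\calM=\calN$ and $f$ is improper proves (2).
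\end{proof}

\subsection{The composition attached to an algebra}
A composition algebra $A$ defines a composition $\calM_A$ with $M_1=M_2=M_3=A$, whose class we denote by $\xi_A$. We call a class $\xi$ \emph{balanced} if $q_1(\xi)=q_2(\xi)=q_3(\xi)$.

\begin{Lma}\label{lem_dict}
Let $A$ and $B$ be composition algebras.
\begin{enumerate}
\item The balanced classes are exactly the classes of composition algebras, and $\xi_A=\xi_B$ if and only if $A$ and $B$ are orthogonally isotopic.
\item $A$ and $B$ are isotopic if and only if $\xi_B\in H(D_0)\cdot\xi_A$.
\item $\xi_{A^\op}=\tau\xi_A$, and $\rho\xi_A=\xi_A$ if $A$ is symmetric.
\end{enumerate}
\end{Lma}

\begin{proof}
Items (1) and (3) restate the definitions. The twist of $\calM_A$ by the class of $(\lambda_2\lambda_3,\lambda_2,\lambda_3)$, where $\lambda_2,\lambda_3\in R^*$, has the same product as $A$ and the forms $\lambda_2\lambda_3q_A$, $\lambda_2q_A$, $\lambda_3q_A$. So (2) follows from Lemma \ref{lem_simil}.
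\end{proof}

\section{Twisting}\label{sec_twist}
\subsection{The algebras with a given norm}
To a composition algebra $A$ we attach the groups
\[J=\{d\in D\mid dq_A\simeq q_A\}\qquad\text{and}\qquad I=\{h\in H\mid h\cdot\xi_A=\xi_A\}.\]
We can now state the main theorem.

\begin{Thm}\label{thm_main}
Let $A$ be a composition algebra with norm $q$ over a connected ring $R$.
\begin{enumerate}
\item If $B$ is a composition algebra with $q_B\simeq dq$ for some $d\in D$, then $q_B\simeq q$.
\item $I$ is an $\F_4$--subspace of $H(J)$, and the first projection maps $I$ onto $J$.
\item If $q$ has an improper isometry, then every composition algebra with norm isometric to $q$ is orthogonally isotopic to $A$.
\item If $q$ has no improper isometry, then $(e,h)\mapsto\tau^e(h\cdot\xi_A)$ induces a bijection from
\[\{0,1\}\times\frac{H(J)}{I+H(J\cap D_0)}\]
onto the set of isotopy classes of composition algebras with norm isometric to $q$. It also induces a bijection from $\{0,1\}\times H(J)/I$ onto the set of their orthogonal isotopy classes.
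\end{enumerate}
In particular the number of isotopy classes with norm similar to $q$ is $1$, or $2\cdot4^m$ for some $m\geq0$, or infinite.
\end{Thm}

\begin{proof}
Write $\xi=\xi_A$. We proceed in three steps.

\smallskip\noindent\emph{The orbit of $\xi$.}
Let $\Sigma\subseteq S_3$ be the stabilizer of the set $H\cdot\xi$. Given $i$, choose $\pi\in S_3$ with $\pi(i)=1$. Then $q_1(\pi\xi)=q_1(\xi)$, so by Proposition \ref{prop_lift}(1) some $\tau^e\pi$ lies in $\Sigma$. This permutation maps $i$ to $1$. Hence $\Sigma$ is transitive and contains $\rho$, and
\[W\xi=H\cdot\xi\ \cup\ \tau(H\cdot\xi).\]
The group $I$ is the stabilizer in $H$ of each point of $H\cdot\xi$, so it is stable under $\Sigma$. It is thus an $\F_4$--subspace, and clearly $I\subseteq H(J)$.

For $h=(d_1,d_2,d_3)\in H$, the class $h\cdot\xi$ is balanced if and only if $d_i+d_j\in J$ for all $i\neq j$. As the sum of two coordinates of $h$ is the third, this means that $h\in H(J)$. In that case the three forms of $h\cdot\xi$ are isometric to $q$.

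If $q_B\simeq dq$, then $\xi_B$ and $(d,d,0)\cdot\xi$ have the same first form, so $\xi_B\in W\xi$. This proves (1). It also shows that the classes of the composition algebras with norm isometric to $q$ are precisely
\begin{equation}\label{eq_list}
\tau^e(h\cdot\xi),\qquad e\in\{0,1\},\ h\in H(J).
\end{equation}

\smallskip\noindent\emph{The fixed point.}
Write $\rho\xi=h_0\cdot\xi$. Then $\rho(h\cdot\xi)=(\rho h+h_0)\cdot\xi$. Since $1+\rho=\rho^2$ on $H$, the class $h\cdot\xi$ is fixed by $\rho$ if and only if $\rho^2h\equiv h_0$ modulo $I$. This equation has exactly one solution in $H/I$. So $\rho$ has a unique fixed point $\xi_0$ in $H\cdot\xi$. Being fixed by $\rho$, it is balanced, and its forms are isometric to $q$ by the first step.

If $\Sigma=S_3$, then $\tau\xi_0$ is another fixed point of $\rho$ in $H\cdot\xi$, whence $\tau\xi_0=\xi_0$. With Proposition \ref{prop_lift}(2) and (3) we obtain
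\begin{equation}\label{eq_improper}
\text{$q$ has an improper isometry}\iff\Sigma=S_3\iff\tau\xi_0=\xi_0.
\end{equation}

\smallskip\noindent\emph{The stabilizer.}
Let $d\in J$. By Proposition \ref{prop_lift}(1),
\[(d,d,0)\cdot\xi_0=(0,d',d')\cdot\tau^e\xi_0\]
for some $d'$ and $e$. Here $\tau^e\in\Sigma$, so $\tau^e\xi_0=\xi_0$ by \eqref{eq_improper}. Thus $h=(d,d+d',d')$ lies in $I$, which completes the proof of (2).

If $\Sigma=S_3$, then $I$ also contains $h+\tau h=(0,d,d)$ and its cyclic permutations. As $d$ runs through $J$, these elements generate $H(J)$. So $I=H(J)$ and $\xi=\xi_0$, and the list \eqref{eq_list} has a single member. This proves (3).

If $\Sigma=A_3$, then $H\cdot\xi$ and $\tau(H\cdot\xi)$ are disjoint $H$--orbits. Now (4) follows from \eqref{eq_list} and Lemma \ref{lem_dict}, since $(I+H(D_0))\cap H(J)=I+H(J\cap D_0)$.
\end{proof}

\subsection{Consequences}
The first corollary gives the exact range of validity of the theorem of Alsaody and Gille.

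\begin{Cor}\label{cor_main}
Over any ring $R$, composition algebras with similar norms have isometric norms. Moreover, for a composition algebra $A$, the following are equivalent.
\begin{enumerate}
\item The norm $q_A$ has an improper isometry.
\item Every composition algebra with norm isometric to $dq_A$ for some $d\in D$ is orthogonally isotopic to $A$.
\item Every composition algebra with norm isometric to $q_A$ is isotopic to $A$.
\item The algebra $A$ is isotopic to $A^\op$.
\end{enumerate}
\end{Cor}

\begin{proof}
The implications $(2)\Rightarrow(3)\Rightarrow(4)$ are trivial. For the first assertion, and for $(1)\Rightarrow(2)$ and $(4)\Rightarrow(1)$, the given algebras, modules and maps descend to a finitely generated subring of $R$. That ring is a finite product of connected rings, and Theorem \ref{thm_main} applies to each factor.
\end{proof}

\begin{Rk}\label{rk_AG}
An octonion algebra $C$ satisfies (1). So an octonion algebra with similar norm is isomorphic to $C$ with a product $f(x)g(y)$, where $f$ and $g$ are isometries. Since this product has a unity, $f=R_a$ and $g=L_b$ (see \cite{McC} or \cite[\S 2.1]{AG}), and $a,b$ have norm $1$. One can further arrange that $b=\overline a$ by \cite[Prop.\ 2.4]{AG}. This recovers \cite[Cor.\ 6.7 and 6.9]{AG}.
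\end{Rk}

In two important cases, passing to the opposite algebra is the only ambiguity.

\begin{Cor}\label{cor_sym}
Let $A$ and $B$ be composition algebras with similar norms over a connected ring $R$.
\begin{enumerate}
\item If $A$ and $B$ are symmetric, then $B$ is orthogonally isotopic to $A$ or to $A^\op$.
\item If $\Pic(R)$ has no $2$--torsion, then $B$ is isotopic to $A$ or to $A^\op$.
\end{enumerate}
\end{Cor}

\begin{proof}
(1) One of $\xi_B$ and $\tau\xi_B$ lies in $H\cdot\xi_A$. Both are fixed by $\rho$, and $\xi_A$ is the only fixed point in $H\cdot\xi_A$. (2) In this case $D=D_0$.
\end{proof}

\section{Twisted Okubo algebras}\label{sec_okubo}
We now show that every number allowed by Theorem \ref{thm_main} occurs. The examples are forms of the real Okubo algebra, over bases chosen so that isometries can be read off from the representations of a finite group.

\subsection{The construction}
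Let $\calO$ be the real vector space of hermitian $3\times3$ complex matrices of trace zero, with
\[x*y=\mu xy+\overline\mu yx-\tfrac13\mathrm{tr}(xy)1,\qquad q_\calO(x)=\tfrac16\mathrm{tr}(x^2),\qquad\mu=\tfrac16(3+\sqrt{-3}).\]
This is a symmetric composition algebra \cite[\S 34]{KMRT} with positive definite norm, on which $\mathrm{PU}_3$ acts by conjugation. By Theorem \ref{thm_AG}, $\bG=\bAut(\calM_\calO)$ is a semisimple simply connected subgroup of $\SO(q_\calO)^3$, and $\bG(\RR)$ is compact. We view $Z$ as a subgroup of order $4$ of $\bG(\RR)$. It consists of the elements whose first component is $\pm1$.

Let $\Gamma$ be a finite subgroup of $\mathrm{PU}_3$, embedded diagonally in $\bG(\RR)$. There is a smooth projective geometrically connected real curve $\overline Y$ with a free action of $\Gamma$ and a real point $y_0$. To see this, take a closed disc with sufficiently many holes. Its fundamental group is free and maps onto $\Gamma$, which gives a connected unramified $\Gamma$--covering. The double of this bordered Riemann surface carries a free holomorphic action of $\Gamma$, commuting with an antiholomorphic involution that has fixed points.

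Let $Y$ be the affine curve $\overline Y\setminus\Gamma y_0$. For $m\geq0$, the group $\Pi=\Gamma\times Z^m$ acts freely on $X=Y\times\bG^m$ by
\[(\gamma,z)(y,g)=(\gamma y,\ z\gamma g\gamma^{-1}),\]
where $\gamma$ conjugates each component of $g$. We put
\[R=\RR[X]^\Pi,\qquad A=(\RR[X]\otimes_\RR\calO)^\Pi,\]
with $\Pi$ acting on $\calO$ through $\Gamma$. Then $R$ is a smooth $\RR$--algebra and a domain, of dimension $1+28m$. By Galois descent, $A$ is a symmetric composition algebra over $R$. Also by descent, the subgroup of $D$ formed by the classes that become trivial over $X$ is $\widehat\Pi=\Hom(\Pi,\{\pm1\})$. Thus $H(\widehat\Pi)=\Hom(\Pi,Z)$.

\begin{Lma}\label{lem_okubo}
With this notation, the following hold.
\begin{enumerate}
\item Every morphism from $X$ to an affine real variety with compact set of real points factors through the projection $X\to\bG^m$.
\item The form $q_A$ has an improper isometry if and only if $q_\calO$ has one that commutes with $\Gamma$. If $q_A$ represents a unit, then $\calO^\Gamma\neq0$.
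\item $J\subseteq\widehat\Pi$ and $\widehat\Pi\cap D_0=0$.
\item A homomorphism $\phi\colon\Pi\to Z$ lies in $I$ if and only if there is an $\RR$--morphism $f\colon\bG^m\to\bG$ such that
\begin{equation}\label{eq_equiv}
f(z\gamma g\gamma^{-1})=\phi(\gamma,z)\,\gamma f(g)\gamma^{-1}\qquad\text{for all }(\gamma,z)\in\Pi.
\end{equation}
\end{enumerate}
\end{Lma}

\begin{proof}
(1) All points of $\overline Y\setminus Y$ are real. So a regular function on $Y$ that is bounded on $Y(\RR)$ has no pole on $\overline Y$, and is constant. The morphism is therefore constant on $Y\times\{g\}$ for each $g\in\bG^m(\RR)$, and these points $g$ are Zariski dense.

(2) An isometry of $q_A$ is a $\Pi$--equivariant morphism $X\to\bO(q_\calO)$. It factors through $\bG^m$, and its value at $1$ commutes with $\Gamma$. The converse is given by constant morphisms. If $q_A(x)$ is a unit, then $q_A(x)^{-1}x*x$ is an equivariant morphism from $X$ to the unit sphere of $\calO$, and in the same way we obtain a unit vector fixed by $\Gamma$.

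(3) Let $d\in J$. Over $X$, tensoring with $d$ does not change the constant form $q_\calO$. By the exact sequence in cohomology, $d_X$ is the pull-back of the $\bmu_2$--torsor $\bO(q_\calO)\to\bO(q_\calO)/\bmu_2$ along a morphism from $X$. Since $q_\calO\not\simeq-q_\calO$, every real point of the quotient lifts to $\bO(q_\calO)(\RR)$. So (1) applies, and $d_X$ comes from a $\bmu_2$--torsor over $\bG^m$ that has a real point. As $\bG_\CC$ is simply connected, this torsor is trivial. Hence $d\in\widehat\Pi$.

If $\chi\in\widehat\Pi$ lies in $D_0$, then some unit $u$ of $\RR[X]$ transforms under $\Pi$ by $\chi$. Invertible functions on a semisimple group are constant, so $u$ is a unit on $Y$. Its divisor on $\overline Y$ is $\Gamma$--invariant, has degree zero, and is supported on a single orbit. It therefore vanishes, $u$ is constant, and $\chi$ is trivial.

(4) By descent, an isomorphism from $\calM_A$ to its twist by $\phi$ is a morphism $X\to\bG$ with the stated equivariance. It factors through $\bG^m$ by (1).
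\end{proof}

\subsection{The number of isotopy classes}

\begin{Thm}\label{thm_sharp}
For each $N\in\{1\}\cup\{2\cdot4^m\mid m\geq0\}$, there exist a domain $R$, smooth over $\RR$, and a symmetric composition algebra $A$ over $R$ with no unital isotope, such that the composition algebras with norm isometric to $q_A$ form exactly $N$ isotopy classes. For $N=1,2,8$, one can take $R$ to be a Dedekind domain.
\end{Thm}

\begin{proof}
In each case below $\calO^\Gamma=0$. So $q_A$ represents no unit by Lemma \ref{lem_okubo}(2), and $A$ is not isotopic to an octonion algebra by Lemma \ref{lem_simil}. In fact it has no unital isotope at all, as that would make some $L_x$ bijective and $q_A(x)$ a unit.

\smallskip\noindent\emph{The case $N=1$.}
Take $m=0$, and let $\Gamma\subset\mathrm{SO}_3$ be the rotation group of the tetrahedron. It acts irreducibly on $\CC^3$, so $\calO^\Gamma=0$. Complex conjugation is an isometry of $\calO$ commuting with $\Gamma$. It is improper, since its $(-1)$--eigenspace has dimension $3$. We conclude by Lemma \ref{lem_okubo}(2) and Theorem \ref{thm_main}(3).

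\smallskip\noindent\emph{The case $N=2$.}
Let $\Gamma_0\simeq\F_3^2$ be the subgroup of $\mathrm{PU}_3$ generated by a cyclic permutation matrix and $\mathrm{diag}(1,\omega,\omega^2)$, where $\omega$ is a primitive cube root of unity. As a representation of $\Gamma_0$, the space $\calO\otimes\CC=\mathfrak{sl}_3(\CC)$ is the sum of the eight non-trivial characters. So the centralizer of $\Gamma_0$ in $\bO(q_\calO)(\RR)$ is $\mathrm{SO}_2^4$. Whenever $\Gamma\supseteq\Gamma_0$, it follows that $\calO^\Gamma=0$ and that $q_A$ has no improper isometry. By Theorem \ref{thm_main}(4) and Lemma \ref{lem_okubo}(3), there are then
\begin{equation}\label{eq_count}
2\,|J|^2/|I|
\end{equation}
isotopy classes. For $\Gamma=\Gamma_0$ and $m=0$ we have $\widehat\Pi=0$, and this number is $2$.

\smallskip\noindent\emph{The case $N=8$.}
The normalizer of $\Gamma_0$ in $\mathrm{PU}_3$ is the Hessian group $\Gamma_0\rtimes\mathrm{SL}_2(\F_3)$. Let $\Gamma=\Gamma_0\rtimes Q_8$, with $Q_8$ the quaternion subgroup of $\mathrm{SL}_2(\F_3)$, and take $m=0$. The group $Q_8$ permutes the non-trivial characters of $\Gamma_0$ simply transitively. Hence $\calO\otimes\CC$ is irreducible and induced from $\Gamma_0$. The four elements $\chi\in\widehat\Gamma$ are trivial on $\Gamma_0$, so the real representations $\chi\otimes\calO$ and $\calO$ are isomorphic. They are then isometric, both being positive definite. Thus $J=\widehat\Gamma$.

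Write $I_0$ for the group $I$ in this case. It consists of the $\psi\in\Hom(\Gamma,Z)$ for which some $t=(t_1,t_2,t_3)\in\bG(\RR)$ satisfies
\begin{equation}\label{eq_psi}
t=\psi(\gamma)\,\gamma t\gamma^{-1}\qquad(\gamma\in\Gamma).
\end{equation}
If the first coordinate of $\psi$ is trivial, then $t_1=\pm1$ by Schur's lemma, so $t\in Z$ and $\psi$ is trivial. By Theorem \ref{thm_main}(2), the first projection $I_0\to J$ is therefore bijective. So $|I_0|=|J|=4$, and \eqref{eq_count} equals $8$.

\smallskip\noindent\emph{The case $N=2\cdot4^{m+1}$.}
We keep $\Gamma=\Gamma_0\rtimes Q_8$ and let $m$ be arbitrary. Write $\phi\in\Hom(\Pi,Z)$ as $(\phi_0,\phi_1,\dots,\phi_m)$, with $\phi_0\in\Hom(\Gamma,Z)$ and $\phi_j\in\End(Z)$ for $j\geq1$. We identify $\F_4$ with the subring of $\End(Z)$ generated by $\rho$.

\smallskip\noindent\textbf{Claim.} $I=I_0\times\F_4^m$.

\smallskip
The constant maps and the $m$ projections $\bG^m\to\bG$ show, by \eqref{eq_equiv}, that $I$ contains $I_0$ and the standard basis of $\F_4^m$. As $I$ is an $\F_4$--subspace, it contains $I_0\times\F_4^m$.

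For the converse, fix a non-trivial $\psi\in I_0$ and an element $t$ satisfying \eqref{eq_psi}. Then $I_0=\F_4\psi$. The first projection is injective on $I_0$, which is stable under $\rho$, so all three coordinates of $\psi$ are non-trivial. Each proper subgroup of $Z$ is killed by a coordinate, whence $\psi$ is surjective.

Let $\phi\in I$, and let $f$ satisfy \eqref{eq_equiv}. Taking $g=1$ and $z=1$ gives $\phi_0\in I_0$. Next take $g_j=t$ and $z_j=\psi(\gamma)$, all other components being $1$. Then $z\gamma g\gamma^{-1}=g$, so that
\[f(g)=\phi_0(\gamma)\,\phi_j(\psi(\gamma))\,\gamma f(g)\gamma^{-1}\qquad(\gamma\in\Gamma).\]
Hence $\phi_j\circ\psi\in I_0=\F_4\psi$. As $\psi$ is surjective, $\phi_j\in\F_4$, and the Claim follows.

Thus $|I|=4^{m+1}$. The first projection of $I$ is all of $\widehat\Pi$, so $|J|=4^{m+1}$ as well, and \eqref{eq_count} equals $2\cdot4^{m+1}$.
\end{proof}

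\begin{Rk}
The case $N=1$ shows that the positive part of Corollary \ref{cor_main} applies to algebras which cannot be reduced to octonion algebras by isotopy. The case $N=2$ shows that $A^\op$ is needed in Corollary \ref{cor_sym}(1), and the case $N=8$ that the symmetry of $B$ is needed there too. The dimension of these examples is minimal, since over a ring of Krull dimension zero every norm represents a unit and so admits a reflection.
\end{Rk}

\section{Polynomial and Laurent polynomial rings}\label{sec_laurent}
We return to octonion algebras and pass from isotopy to isomorphism. In this section $k$ is a field of characteristic not $2$,
\[R=k[t_1^{\pm1},\dots,t_r^{\pm1},t_{r+1},\dots,t_n],\]
and $K$ is the fraction field of $R$. For an octonion $R$--algebra $C$, let $N(C)$ be the set of isomorphism classes of octonion algebras with norm isometric to $q_C$.

\subsection{Split and anisotropic algebras}

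\begin{Lma}\label{lem_split}
If $C_K$ is split, then $C$ is split, and $N(C)$ has one element.
\end{Lma}

\begin{proof}
We use the following case of \cite[Thm.\ 4.2]{CF}: for any ring $B$, a torsor over $\mathbb P^1_B$ under the split group of type $\mathrm G_2$ that is trivial along $\infty$ is trivial over $\mathbb A^1_B$.

We argue by induction on $n$, the case $n=0$ being trivial. Write $\Spec(R)=\Spec(B)\times_kT$, where $T$ is $\mathbb A^1$ or $\mathbb G_m$ with coordinate $t_n$. By induction, applied over $k(t_n)$, the algebra $C$ is split over $\Spec(B)\times(T\setminus V)$ for some finite closed subset $V\subset T$. Gluing it to the split algebra over $\Spec(B)\times(\mathbb P^1\setminus V)$ gives an octonion algebra over $\mathbb P^1_B$ that is split along $\infty$. So $C$ is split. The same applies to any octonion algebra with isometric norm.
\end{proof}

Let $F$ be a field of characteristic not $2$. Every quadratic space $(M,q)$ over $F[t^{\pm1}]$ is diagonalizable \cite[Lemma 1.2]{Pa}. It can thus be written as $q_0\perp tq_1$, for quadratic spaces $(M_0,q_0)$ and $(M_1,q_1)$ over $F$. Over $F[t]$ the same holds with $M_1=0$, by Harder's theorem \cite[Ch.\ VII, \S 3]{Lam}. If $q$ is anisotropic over $F(t)$, then
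\begin{equation}\label{eq_degree}
M_e=\{x\in M\mid q(x)\in t^eF\}\qquad(e=0,1).
\end{equation}
This is the degree argument of \cite[Lemma 7.13]{AG}. Indeed, write $x=x_0+x_1$ along the two summands. By anisotropy, the highest and lowest degrees of $t^eq_e(x_e)$ are $e$ plus twice those of $x_e$, when $x_e\neq0$. For reasons of parity, the extreme terms of $q(x)$ do not cancel, and \eqref{eq_degree} follows. In particular every isometry of $M$ preserves $M_0$ and $M_1$.

\begin{Lma}\label{lem_const}
Let $(M,q)$ be a quadratic space over $R$ that is anisotropic over $K$. If $q(x),q(y)\in k$, then $b_q(x,y)\in k$. The characteristic polynomial of any isometry of $M$ has coefficients in $k$.
\end{Lma}

\begin{proof}
Apply \eqref{eq_degree} with $t=t_i$ and $F=k(t_j\mid j\neq i)$. It shows that the elements of $R$ in question do not involve $t_i$, for each $i$.
\end{proof}

\subsection{Hermitian spaces}
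Let $L/k$ be a quadratic field extension, with group of norm one elements $L^1$, and put $S=L\otimes_kR$. The units of $S$ are monomials times elements of $L^*$, so $L^1$ is also the norm one group of $S$.

We recall a construction from \cite{Th}; see also \cite[\S 21]{GPR}. Let $(P,h)$ be a regular hermitian $S$--module of rank $3$, with $h$ linear in the first variable, and let $\theta\colon\Lambda^3P\to S$ be an isometry onto $\langle1\rangle$. Define $x\times y$ by $h(z,x\times y)=\theta(z\wedge x\wedge y)$. Then $C(P,\theta)=S\oplus P$, with the product
\begin{equation}\label{eq_product}
(\alpha,x)(\beta,y)=\bigl(\alpha\beta-h(x,y),\ \alpha y+\overline\beta x+x\times y\bigr),
\end{equation}
is an octonion algebra with norm $\alpha\overline\alpha+h(x,x)$. Conversely, every octonion algebra containing $S$ is of this form, where $P=S^\perp$ and $S$ acts by left multiplication. The norm does not depend on $\theta$, and for given $(P,h)$ the possible choices are the $c\theta$ with $c\in L^1$.

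The space $P$ is orthogonally decomposable if and only if it has an orthogonal summand of rank one. This is so whenever some $h(x,x)$ is a unit, and it implies that $\det\colon\mathrm U(P)\to L^1$ is surjective, where $\mathrm U(P)$ is the unitary group. For indecomposable spaces the situation is quite different.

\begin{Lma}\label{lem_unitary}
If $P$ is indecomposable and anisotropic over $K$, then $\mathrm U(P)=L^1\cdot\Id$.
\end{Lma}

\begin{proof}
Let $g\in\mathrm U(P)$. By Lemma \ref{lem_const}, $E=L[g]$ is a commutative $L$--algebra of finite dimension. It is stable under the adjoint involution, since $g^*=g^{-1}$. By anisotropy, $e^*e=0$ implies $e=0$. If $e^2=0$, then $(e^*e)^*(e^*e)=0$, so $e=0$; thus $E$ is reduced. A primitive idempotent $e$ satisfies $e^*e\neq0$, so $e^*=e$. As $P$ is indecomposable, $E$ must be a field.

Suppose that $E\neq L$. Then $P_K$ is a vector space over the field $E\otimes_kK$, so $[E:L]=3$ and $P$ has rank one over $E_R=E\otimes_kR$. Being projective over $R$, the module $P$ is reflexive over the finite extension $E_R$. That ring is factorial, so $P$ is free, with a generator $p$ say.

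Choose a non-zero $L$--linear form $s\colon E\to L$, and extend it to $E_R\to S$. Every $S$--linear form on $E_R$ is $x\mapsto s(ux)$ for a unique $u\in E_R$. Let $u$ correspond to $x\mapsto h(xp,p)$. Then $h(xp,yp)=s(uy^*x)$, and the regularity of $h$ forces $u$ to be a unit. So $u=u_0t^\nu$, with $u_0\in E$ and $t^\nu$ an invertible monomial. Now $h(p,p)=s(u_0)t^\nu$ is non-zero by anisotropy, hence a unit. This contradicts indecomposability.
\end{proof}

We say that an octonion algebra $C$ is \emph{$L$--rigid} if $C_K$ is a division algebra and $C\simeq C(P,\theta)$ with $P$ indecomposable. We call $L$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item $r\geq2$;
\item $r=1$ and $L$ embeds in a quaternion division $k$--algebra;
\item $r=0$ and $L$ embeds in an octonion division $k$--algebra.
\end{itemize}
The next proof uses patching, the method by which indecomposable bundles over the affine plane were constructed in \cite{Pa2,Ra,KPS}.

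\begin{Prp}\label{prop_exist}
There exists an $L$--rigid octonion $R$--algebra if and only if $n\geq2$ and $L$ is admissible.
\end{Prp}

\begin{proof}
Let $C=C(P,\theta)$ be $L$--rigid. If $n\leq1$, the quadratic space $P$ is diagonalizable and represents a unit, which is impossible. By Harder's theorem, setting the polynomial variables equal to $0$, one at a time, preserves anisotropy over the fraction field. For $r=0$ we obtain an octonion division $k$--algebra containing $L$. For $r=1$ we obtain an algebra over $k[t^{\pm1}]$ to which \eqref{eq_degree} applies. There $M_0$ is a $k$--subalgebra containing $L$, with anisotropic norm. If $0\neq w\in M_1$, then $x\mapsto t^{-1}wx$ embeds $M_1$ in $M_0$. So $\dim M_0\geq4$, and $L\oplus Lv$ is a quaternion division algebra for any non-zero $v\in M_0\cap L^\perp$. Thus $L$ is admissible.

Conversely, let $n\geq2$ and let $L$ be admissible. We can choose $a_1,a_2\in R^*$ so that the hermitian form $\langle1,a_1,a_2,a_1a_2\rangle$ is anisotropic over $K$. For $r=0$ we take both in $k^*$; for $r=1$ we take $a_1=t_1$ and $a_2\in k^*$; for $r\geq2$ we take $a_1=t_1$ and $a_2=t_2$. Let $h=\langle a_1,a_2,a_1a_2\rangle$ on $S^3$.

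Fix $\alpha\in L\setminus k$ and put $\varpi=t_1-\alpha\in S$, so that $\varpi-\overline\varpi$ is a unit. In an algebraic closure of $L$, choose non-zero elements $s_0,\dots,s_3$ with distinct minimal polynomials over $k$. Choose $c_1,c_2,c_3\in k[t_2]$ with $c_i(s_j)=\delta_{ij}$. With $E_{ij}$ denoting the matrix units, set
\[g=\Bigl(1+\frac{c_1}{\varpi}E_{12}\Bigr)\Bigl(1+\frac{c_2}{\varpi}E_{23}\Bigr)\Bigl(1+\frac{c_3}{\varpi}E_{31}\Bigr)\in\mathrm{SL}_3(S[1/\varpi]).\]
Its adjoint $g^*$ with respect to $h$ lies in $\mathrm{SL}_3(S[1/\overline\varpi])$. The modules $gS[1/\overline\varpi]^3$ and $(g^*)^{-1}S[1/\varpi]^3$ agree after inverting $\varpi\overline\varpi$, so they glue to the projective $S$--module
\[P=gS[1/\overline\varpi]^3\ \cap\ (g^*)^{-1}S[1/\varpi]^3.\]
The two charts are interchanged by conjugation, and $h(gv,(g^*)^{-1}w)=h(v,w)$. Hence $h$ is a regular hermitian form on $P$. As $\det g=1$, we have $\Lambda^3P=\Lambda^3S^3$, and $\theta=a_1a_2\det$ is an isometry onto $\langle1\rangle$. To see that $C(P,\theta)$ is $L$--rigid, it suffices to show that every $u\in\mathrm U(P)$ is scalar.

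View $u$ as a matrix over $S[1/\varpi\overline\varpi]$. By \eqref{eq_degree} with $t=t_2$, its entries do not involve $t_2$. Moreover $g^{-1}ug$ has no pole along $\varpi$, and $g^*u(g^*)^{-1}$ has none along $\overline\varpi$. At $t_2=s_0$ we have $g=g^*=1$, so $u$ itself has no poles and is an isometry of $(S^3,h)$. By \eqref{eq_degree}, applied to each variable, the entries of $u$ lie in $L$. At $t_2=s_1,s_2,s_3$ we have $g=1+E/\varpi$, with $E=E_{12},E_{23},E_{31}$ respectively, and
\[g^{-1}ug=u+\frac{uE-Eu}{\varpi}-\frac{EuE}{\varpi^2}.\]
The numerators are constant, so $uE=Eu$. These three matrices $E$ generate the matrix algebra, whence $u$ is scalar.
\end{proof}

\subsection{Isomorphism classes with a given norm}
We put $\Lambda_L=L^1/(L^1)^3$.

\begin{Thm}\label{thm_laurent}
Let $C$ be an octonion $R$--algebra.
\begin{enumerate}
\item If $C$ is not $L$--rigid for any $L$, then $N(C)$ has one element.
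\item If $C=C(P,\theta)$ is $L$--rigid, with $P$ indecomposable, then $N(C)$ consists of the classes of the $C(P,c\theta)$, $c\in L^1$. It is in bijection with $\Lambda_L$ if $P$ has no conjugate-linear isometry, and with the quotient of $\Lambda_L$ by inversion otherwise.
\end{enumerate}
Consequently, all octonion $R$--algebras are determined by their norms if and only if either $n\leq1$, or $\Lambda_L$ is trivial for every admissible $L$.
\end{Thm}

\begin{proof}
By Lemma \ref{lem_split} we may assume that $C_K$ is a division algebra. By Remark \ref{rk_AG}, each element of $N(C)$ is represented by an isotope $C^{a,\overline a}$ with $q_C(a)=1$. If $a=\pm1$, this is $C$. Otherwise $L=k[a]$ is a quadratic field extension of $k$, since the trace of $a$ lies in $k$ by Lemma \ref{lem_const}. Write $C=C(P,\theta)$ with respect to $S=R[a]$. For $\alpha\in S$ and $y\in C$ we have $(\alpha a)(\overline ay)=\alpha y$, by Artin's theorem on subalgebras with two generators. So $C^{a,\overline a}$ contains $S$ and has the same hermitian complement as $C$. Hence
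\begin{equation}\label{eq_isotope}
C^{a,\overline a}=C(P,c\theta)\qquad\text{for some }c\in L^1.
\end{equation}

(1) Here $P$ is decomposable, so some $g\in\mathrm U(P)$ has determinant $c$. Then $\Id_S\oplus g$ is an isomorphism $C(P,c\theta)\to C(P,\theta)$.

(2) Let now $L$ and $P$ be as in the statement, and let $x\in C$ satisfy $q_C(x)\in k$. By Lemma \ref{lem_const}, the orthogonal projection of $x$ on $S$ lies in $L$. Its component in $P$ thus has norm in $k$, and it vanishes because $P$ is anisotropic and represents no unit. So
\[L=\{x\in C\mid q_C(x)\in k\}.\]
With \eqref{eq_isotope}, this proves the first assertion. It also shows that an isomorphism $C(P,c\theta)\to C(P,c'\theta)$, being an isometry, preserves $L$. It therefore has the form $\sigma\oplus g$, with $\sigma\in\mathrm{Gal}(L/k)$ and $g$ a $\sigma$--semilinear isometry of $P$. By \eqref{eq_product}, such a map is an isomorphism if and only if
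\[c'\theta\circ\Lambda^3g=\sigma\circ(c\theta).\]
If $\sigma=\Id$, then $g=\lambda\in L^1$ by Lemma \ref{lem_unitary}, and the condition reads $c'\lambda^3=c$. This finishes the proof when $P$ has no conjugate-linear isometry. If $j$ is such an isometry, the others are the $\lambda j$ with $\lambda\in L^1$, and $\theta\circ\Lambda^3j=e\overline\theta$ for some $e\in L^1$. For $\sigma\neq\Id$ the condition then reads $c'\lambda^3e=c^{-1}$. It is solvable in $\lambda$ exactly when $c'/e$ and $c/e$ are mutually inverse in $\Lambda_L$. This proves (2).

The last assertion follows from Proposition \ref{prop_exist}.
\end{proof}

\begin{Cor}
\begin{enumerate}
\item Over $\Q[t_1,t_2]$ there are infinitely many pairwise non-isomorphic octonion algebras with the same norm.
\item If $k$ is algebraically closed or real closed, then all octonion $R$--algebras are determined by their norms.
\item If $k$ is finite, then some octonion $R$--algebra fails to be determined by its norm if and only if $r\geq2$ and $|k|\equiv2\pmod3$.
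\end{enumerate}
\end{Cor}

\begin{proof}
(1) The field $L=\Q(\sqrt{-1})$ embeds in the rational Cayley--Graves octonions. The group $L^1$ is the direct sum of $\Z/4\Z$ and one copy of $\Z$ for each prime $p\equiv1\pmod4$, so $\Lambda_L$ is infinite. (2) Either there is no $L$, or $L$ is algebraically closed. In the latter case a cube root of an element of $L^1$ has as its norm a cube root of unity in $k$, and so lies in $L^1$. (3) The unique $L$ is admissible only for $r\geq2$, and $L^1$ is cyclic of order $|k|+1$.
\end{proof}

\begin{Rk}
Every invertible element $x$ of an $L$--rigid algebra lies in $S$. Indeed, after multiplying $x$ by a monomial, each variable has exponent $0$ or $1$ in $q_C(x)$. If some exponent were $1$, then \eqref{eq_degree} would give $x\in L^\perp=P$, which is impossible. So $q_C(x)\in k$ and $x\in L$. An octonion $R$--algebra with diagonalizable norm is therefore never rigid, and it is determined by its norm. This extends \cite[Prop.\ 7.12]{AG} to odd characteristic, as anticipated in \cite[Rem.\ 7.14(a)]{AG}.
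\end{Rk}

\end{document}
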